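\documentclass[12pt, a4paper]{amsart}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainth}{Theorem}
\newtheorem{maincor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Res}{Res}

\title{A universal frame set for all rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

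\begin{document}

\begin{abstract}
For every $\eps>0$ we find a set $\Lambda\times\Omega\subset\R^2$ of density less than $1+\eps$, arbitrarily close to a rectangular lattice, such that
$$\{e^{2\pi i\lambda t}g(t-\omega)\colon (\lambda,\omega)\in\Lambda\times\Omega\}$$
is a frame in $L^2(\R)$ for every nonzero rational function $g\in L^2(\R)$. Semenov obtained universal sets with $\Omega=\Z$ for windows of bounded degree that satisfy a non-vanishing condition. For $\Omega=\Z$ we remove the bound on the degree, and we determine the exact cost of dropping the non-vanishing condition: a set which serves all windows of degree at most $M\ge2$ must have density greater than $M$, and density $M+\eps$ is enough.
\end{abstract}

\maketitle

\section{Introduction}

Write $\pi_{\lambda,\omega}g(t)=e^{2\pi i\lambda t}g(t-\omega)$ for the time-frequency shifts of a window $g\in L^2(\R)$. A countable set $\LL\subset\R^2$ gives rise to the {\it Gabor system}
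$$\G(g,\LL)=\{\pi_{\lambda,\omega}g\mid(\lambda,\omega)\in\LL\},$$
and this system is a {\it frame} when there are $A,B>0$ with
\begin{equation}\label{eq:frame}
A\|f\|_2^2\le\sum_{(\lambda,\omega)\in\LL}|\langle f,\pi_{\lambda,\omega}g\rangle|^2\le B\|f\|_2^2,\qquad f\in L^2(\R).
\end{equation}

Semenov \cite{Sem} constructed sets $\Lambda(\eps,M)\times\Z$ of density at most $1+\eps$ which give a frame for all rational windows of degree $M$ obeying a non-vanishing condition. Our goal is a universal set that needs neither the bound on the degree nor the condition.

\subsection{The case of integer shifts}
Let $\RR$ be the class of all nonzero rational functions in $L^2(\R)$. Let $\RR(M)$ consist of those of degree at most $M$, that is, with at most $M$ poles counted with multiplicity. To $g\in\RR$ we attach the exponential polynomial
$$E_g(x)=2\pi i\sum_{w}\Res_{z=w}\,g(z)e^{2\pi izx},$$
where $w$ runs over all poles of $g$. For example, $g(t)=\sum_k a_k/(t-iw_k)$ gives $E_g(x)=2\pi i\sum_ka_ke^{-2\pi w_kx}$.

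\begin{definition}
A window $g\in\RR$ belongs to the class $\K$ if at least one of the intervals $(0,1)$ and $(-1,0)$ is free of zeros of $E_g$.
\end{definition}

\begin{remark}
The hypothesis of \cite{Sem} is that $E_g(x)\ne0$ for all $x>0$, so $\K$ contains the classes treated there, for all degrees at once. (For multiple poles, \cite[Definition 1.3]{Sem} is printed with $(2\pi i)^{j_k-1}$ where the residue gives $(-2\pi i)^{j_k-1}$. We use the latter sign, which matches the description of the hypothesis in terms of $\widehat g$ given there.)
\end{remark}

Choose $0<\alpha<1$, $0<\delta<\frac14\min(\alpha,1-\alpha)$ and a real number $\theta\notin\Q+\alpha\Q$, and put
\begin{equation}\label{eq:Lambda}
\Lambda=\Big\{\alpha m+\delta\,(2+\cos2\pi\theta m)^{\sqrt2}\ \Big|\ m\in\Z\Big\}.
\end{equation}
This set is uniformly discrete. Its upper and lower Beurling densities equal $1/\alpha$, which may be as close to $1$ as we like.

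\begin{mainth}\label{th:1}
Let $\Lambda$ be given by \eqref{eq:Lambda}. Then $\G(g,\Lambda\times\Z)$ is a frame in $L^2(\R)$ for every $g\in\K$, whatever its degree.
\end{mainth}

\subsection{The general case}
Our main result says that after an arbitrarily small displacement of the integers no condition on the window is needed.

\begin{mainth}\label{th:2}
Let $\Lambda$ be given by \eqref{eq:Lambda} and let $0<\eta\le1/4$. There is a set $\Omega=\{n+b_n\mid n\in\Z\}$ with $\sup_n|b_n|\le\eta$ such that $\G(g,\Lambda\times\Omega)$ is a frame in $L^2(\R)$ for every nonzero rational function $g\in L^2(\R)$.
\end{mainth}

Since $\RR$ is invariant under dilations, rescaling gives the following statement.

\begin{maincor}
Let $\alpha,\beta>0$ and $\alpha\beta<1$. There are arbitrarily small uniform perturbations $\LL$ of $\alpha\Z\times\beta\Z$ such that $\G(g,\LL)$ is a frame for all $g\in\RR$. In particular, for each $\eps>0$ the class $\RR$ has a uniformly discrete universal frame set of density less than $1+\eps$.
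\end{maincor}

The range of densities is optimal. The window $1/(1+t^2)$ lies in Feichtinger's algebra, so each of its Gabor frames has lower density strictly greater than $1$ by \cite[Theorem 1.5]{AFK}. Unlike $\Lambda$, the set $\Omega$ is not given by a formula: we show that a generic limit-periodic sequence $(b_n)$ will do. The frame bounds depend on $g$.

One would like to take $\Omega=\Z$ in Theorem \ref{th:2}. This is impossible, and the obstruction can be measured exactly.

\begin{mainth}\label{th:3}
Let $M\ge2$.
\begin{enumerate}
\item[(a)] If $\Lambda\subset\R$ and $\G(g,\Lambda\times\Z)$ is a frame for all $g\in\RR(M)$, then $D^-(\Lambda)>M$.
\item[(b)] For every $\eps>0$ there is a periodic set $\Lambda$ of density less than $M+\eps$ such that $\G(g,\Lambda\times\Z)$ is a frame for all $g\in\RR(M)$.
\item[(c)] If $\Omega$ is a discrete periodic set, then there is no $\Lambda$ such that $\G(g,\Lambda\times\Omega)$ is a frame for all $g\in\RR$.
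\end{enumerate}
\end{mainth}

\subsection{State of the Art}
Rational windows on rectangular lattices were studied by Belov, Kulikov and Lyubarskii \cite{BKL1}. Suppose that $g$ has $M$ simple poles with pairwise distinct imaginary parts. They proved that $\G(g,\alpha\Z\times\beta\Z)$ is a frame if $\alpha\beta\le1/M$, and also if $\alpha\beta<1$ is irrational and $E_g$ has no zeros on the negative half-line. Thus irrational lattices are universal for a subclass of $\K$ of unbounded degree. Particular even rational windows were examined recently by Ghosh \cite{Gh1,Gh2}.

For non-lattice sets, frame criteria are known for the Cauchy kernel on product sets \cite{BKL2} and for the Poisson kernel on sets $\Lambda\times\beta\Z$ \cite{BS}. Belov and Mironov \cite{BM} showed that, among windows with continuous Zak transform, only Gaussians give a frame on every separated set of lower density greater than $1$. The closest result to ours is Semenov's theorem \cite{Sem} quoted above. We know of no earlier set, of any density, which gives a frame for all rational windows.

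Several ideas below come from earlier work. The decomposition into fibers is standard \cite{RS}, and the passage to limits of translates is Beurling's method; see \cite{GRS} for its use with semi-regular Gabor systems. Finding a recurring block of full rank and propagating from it is the strategy of \cite{BKL1} and \cite{Sem}. The sparse clusters in the proof of Theorem \ref{th:3}(b) are modelled on \cite{Sem}. Approximating $\Omega$ by periodic sets with non-vanishing generalized Vandermonde determinants follows the construction of universal sampling sets for band-limited functions by Olevskii and Ulanovskii \cite{OU}.

\subsection{Structure of the paper}
Section \ref{sect:Outline} describes the argument informally. Section \ref{sect:Crit} reduces the frame property to a uniqueness problem for splines. Section \ref{sect:Lambda} collects the properties of the set \eqref{eq:Lambda}, and Section \ref{sect:Lemma} contains the main lemma. The three theorems are proved in Sections \ref{sect:Th1}, \ref{sect:Th2} and \ref{sect:Th3}.

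\subsection{Notations}
As in \cite{Sem}, $\widehat f(x)=\int_\R f(t)e^{2\pi itx}\,dt$. The lower Beurling density of $\Lambda\subset\R$ is
$$D^-(\Lambda)=\liminf_{a\to\infty}\ \inf_{x\in\R}\frac{\#(\Lambda\cap[x,x+a])}{a},$$
and the upper one is defined with $\limsup$ and $\sup$. The {\it gaps} of a discrete set are the distances between its neighboring points. The Euclidean norm is denoted by $|\cdot|$. The sign $\lesssim$ stands for an inequality up to a constant factor.

\section{Outline of the paper}\label{sect:Outline}

Suppose first that $\Omega$ is a perturbation of $\Z$ with period $N$. If $\G(g,\Lambda\times\Omega)$ is not a frame, then some nonzero $\CC^N$-valued spline with knots $\frac1N\Z$ vanishes on a limit of translates of $\Lambda$. The pieces of this spline are exponential polynomials, and neighboring pieces differ by a translate of $E_g$ times a vector. We exclude such splines in two stages.

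\subsection{Zero pieces}
First we show that some pieces vanish identically. In \cite{Sem} the corresponding step uses clusters of about $2M$ points in a unit interval, which ties the set to the degree. We use instead a long string of well separated points. The relevant determinant is an entire function of these points. To see that it is not identically zero, we continue it analytically until all the points nearly coincide. The exponent $\sqrt2$ in \eqref{eq:Lambda} then guarantees that it does not vanish on all strings coming from $\Lambda$.

\subsection{Proofs of the Theorems}
Next we show that a zero piece cannot be followed by a nonzero one. For $\Omega=\Z$ the only obstacle is a zero of $E_g$ in $(0,1)$, and this leads to Theorem \ref{th:1}. For large $N$, each point of $\Lambda$ gives $N$ equations and only about $\alpha N$ new unknowns. The surplus absorbs the zeros of $E_g$, whose number does not depend on $N$. Hence a given compact family of windows is served by almost all $\Omega$ of large period, and Baire's theorem yields Theorem \ref{th:2}.

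The obstruction in Theorem \ref{th:3} comes from windows whose poles differ by periods of $\Omega$.

\section{Main criterion}\label{sect:Crit}

\subsection{The window}
Let $g\in\RR$ have degree $M$ and write $E=E_g$. Let $\EE$ be the span of the functions $x^le^{2\pi iwx}$, where $w$ is a pole of $g$ and $l\ge0$ is less than its order. This is the solution space of a linear differential equation of order $M$ with constant coefficients. In particular, $\dim\EE=M$ and $\EE$ is translation invariant. Clearly $E\in\EE\setminus\{0\}$.

Split $E=E_++E_-$ according to whether the pole lies in the upper or in the lower half-plane. The functions $E_\pm$ decay exponentially as $x\to\pm\infty$, and by the residue theorem
\begin{equation}\label{eq:ghat}
\widehat g(x)=E_+(x)\quad(x>0),\qquad \widehat g(x)=-E_-(x)\quad(x<0).
\end{equation}
So the norm $\|g\|_{(\sigma)}=\sup_{x\ne0}e^{\sigma|x|}|\widehat g(x)|$ is finite for small $\sigma>0$.

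For $f\in L^2(\R)$ let $G$ be the Fourier transform of $\overline f$. By Plancherel's theorem,
\begin{equation}\label{eq:H}
H_\lambda(\omega):=\langle\pi_{\lambda,\omega}g,f\rangle=\int_\R G(y)\,\widehat g(\lambda-y)\,e^{2\pi i\omega(\lambda-y)}\,dy.
\end{equation}
For a real sequence $b$ with $\|b\|_\infty\le1/4$ put
$$\Omega_b=\{n+b_n\mid n\in\Z\},\qquad T_{g,b}f=\big(\langle f,\pi_{\lambda,n+b_n}g\rangle\big)_{\lambda\in\Lambda,\,n\in\Z}.$$

\begin{lemma}\label{lem:stab}
If $\Lambda$ is uniformly discrete, then the operators $T_{g,b}\colon L^2(\R)\to\ell^2(\Lambda\times\Z)$ satisfy
$$\|T_{g,b}\|\lesssim\|g\|_{(\sigma)},\qquad\|T_{g,b}-T_{g,b'}\|\lesssim\|g\|_{(\sigma)}\|b-b'\|_\infty^{1/2},$$
with constants depending only on $\Lambda$ and $\sigma>0$.
\end{lemma}

\begin{proof}
From \eqref{eq:H} we get
$$\sum_{\lambda}\big(\|H_\lambda\|_2^2+\|H_\lambda'\|_2^2\big)=\int_\R|G(y)|^2\sum_\lambda\big(1+4\pi^2(\lambda-y)^2\big)|\widehat g(\lambda-y)|^2dy\lesssim\|g\|_{(\sigma)}^2\|f\|_2^2.$$
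For $\omega,\omega'\in I=[n-\frac12,n+\frac12]$ we have
$$|H_\lambda(\omega)|^2\le2\int_I\big(|H_\lambda|^2+|H_\lambda'|^2\big),\qquad|H_\lambda(\omega)-H_\lambda(\omega')|^2\le|\omega-\omega'|\int_I|H_\lambda'|^2.$$
Summation over $n$ and $\lambda$ gives both estimates.
\end{proof}

\subsection{The operator $L_\xi$}
Let $\Omega=\{\omega_1,\dots,\omega_K\}+N\Z$, where $N>0$ and the $\omega_k$ are distinct modulo $N$. Put
$$z_k=e^{-2\pi i\omega_k/N},\qquad\zz^j=(z_1^j,\dots,z_K^j)\in\CC^K\quad(j\in\Z).$$
For $c\in\ell^2(\Z)$, a countable set $\Lambda$ and $\xi\notin\Lambda+\frac1N\Z$ define
$$\Phi_c(x)=\sum_{j\in\Z}c_j\,\widehat g(x-j/N)\,\zz^j,\qquad L_\xi c=\big(\Phi_c(\lambda-\xi)\big)_{\lambda\in\Lambda}.$$
Take $\omega=\omega_k+Nn$ in \eqref{eq:H}, periodize the integrand with period $1/N$, and apply Parseval's identity in $n$. For any interval $I$ of length $1/N$ this gives
\begin{equation}\label{eq:fiber}
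\sum_{\lambda\in\Lambda}\sum_{\omega\in\Omega}|H_\lambda(\omega)|^2=\frac1N\int_I\|L_\xi c(\xi)\|^2d\xi,\qquad\|f\|_2^2=\int_I\|c(\xi)\|^2d\xi,
\end{equation}
where $c(\xi)=(G(\xi+j/N))_{j\in\Z}$. Hence the lower bound in \eqref{eq:frame} holds if
\begin{equation}\label{eq:lower}
\|L_\xi c\|^2\ge NA\|c\|^2
\end{equation}
for all such $\xi$ and $c$. Conversely, the lower bound in \eqref{eq:frame} implies \eqref{eq:lower} for each fixed $c$ and almost every $\xi\in\R$. To see this, take $c(\xi)$ equal to $c$ times the indicator of an arbitrary measurable subset of $I$.

\subsection{The criterion}
Now let $\Omega=\Omega_b$, where $b$ has period $N\in\N$, so that $K=N$. Let $\Lambda=\{\lambda_m\}_{m\in\Z}$ be an increasing sequence whose gaps are bounded above and bounded away from zero. A {\it limit of $\Lambda$} is a sequence of the form
$$x_m=\lim_{n\to\infty}(\lambda_{m+k_n}-\xi_n),\quad m\in\Z,\qquad\text{where }k_n\in\Z,\ \xi_n\in\R.$$

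\begin{definition}\label{def:spline}
A spline with coefficients $c_j\in\CC$ is a sequence of functions $F_j\in\EE^N$, $j\in\Z$, such that
\begin{equation}\label{eq:jump}
F_j(x)-F_{j-1}(x)=c_j\,E(x-j/N)\,\zz^j\quad\text{for all }x.
\end{equation}
It vanishes on a strictly increasing sequence $(x_m)$ if there are integers $J_m$ with
$$J_m\le Nx_m\le J_m+1\quad\text{and}\quad F_{J_m}(x_m)=0\qquad\text{for all }m\in\Z.$$
\end{definition}

The sequence $(J_m)$ is automatically non-decreasing. We shall often {\it shift a spline by $k\in\Z$}, that is, pass to the functions $\operatorname{diag}(\zz^{-k})F_{j+k}(x+k/N)$. They form a spline with coefficients $c_{j+k}$ which vanishes on $(x_m-k/N)$.

\begin{theorem}\label{th:crit}
If $\G(g,\Lambda\times\Omega)$ is not a frame, then some spline with $c_0\ne0$ vanishes on some limit of $\Lambda$.
\end{theorem}

\begin{proof}
The upper frame bound holds by Lemma \ref{lem:stab}, so the lower one fails. Thus for each $n\in\N$ there are $\xi\notin\Lambda+\frac1N\Z$ and $c\ne0$ with $n\|L_\xi c\|^2\le\|c\|^2$. Put
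$$B_k=\sum_{j}\frac{|c_j|^2}{1+(j-k)^2}+n\sum_\lambda\frac{|\Phi_c(\lambda-\xi)|^2}{1+(N(\lambda-\xi)-k)^2}.$$
Since $\sum_k(1+(x-k)^2)^{-1}<5$ for real $x$, we have $\sum_kB_k<10\|c\|^2$. Therefore $B_k<10|c_k|^2$ for some $k$. Set $c^{(n)}_j=c_{j+k}/c_k$ and $\xi_n=\xi+k/N$. As $z_1,\dots,z_N$ are unimodular, we obtain
\begin{equation}\label{eq:normal}
c^{(n)}_0=1,\quad|c^{(n)}_j|^2\le10(1+j^2),\quad|\Phi_{c^{(n)}}(\lambda-\xi_n)|^2\le\frac{10}n\big(1+N^2(\lambda-\xi_n)^2\big).
\end{equation}

By \eqref{eq:ghat}, on the interval $(j/N,(j+1)/N)$ the function $\Phi_{c^{(n)}}$ coincides with
$$F_j^{(n)}(x)=\sum_{\nu\le j}c^{(n)}_\nu E_+(x-\nu/N)\zz^\nu-\sum_{\nu>j}c^{(n)}_\nu E_-(x-\nu/N)\zz^\nu.$$
These series converge locally uniformly on $\R$, and they define a spline with coefficients $c^{(n)}_j$.

Choose $k_n$ so that $\lambda_{k_n}-\xi_n$ is bounded. Along a diagonal subsequence, $c^{(n)}_j\to c_j$ for every $j$, and $\lambda_{m+k_n}-\xi_n\to x_m$ for every $m$. We may also assume that for every $m$ the integer $\lfloor N(\lambda_{m+k_n}-\xi_n)\rfloor$ is eventually equal to some $J_m$. By dominated convergence, $F_j^{(n)}$ tends locally uniformly to a function $F_j\in\EE^N$. The $F_j$ satisfy \eqref{eq:jump} with $c_0=1$, and the last estimate in \eqref{eq:normal} gives $F_{J_m}(x_m)=0$.
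\end{proof}

\section{The set $\Lambda$}\label{sect:Lambda}

In Sections \ref{sect:Lambda}--\ref{sect:Th2} the set $\Lambda$ is given by \eqref{eq:Lambda}. Put $u(\tau)=(2+\cos2\pi\tau)^{\sqrt2}$, and let $\HH$ be the family of all sequences
$$x_m(\tau)=s+\alpha m+\delta u(\theta m+\tau),\quad m\in\Z,\qquad\text{where }s,\tau\in\R.$$
This family is invariant under translations and under shifts of the index. Since $\tau$ matters only modulo $1$, any sequence of members of $\HH$ with bounded $x_1$ has a subsequence converging termwise to a member of $\HH$. In particular, $\HH$ contains all limits of $\Lambda$. As $1\le u<5$, every $(x_m)\in\HH$ satisfies
\begin{equation}\label{eq:gaps}
0<\alpha-4\delta\le x_{m+1}-x_m\le\gamma:=\alpha+4\delta<1.
\end{equation}
In the next two lemmas $s$ is fixed.

\begin{lemma}\label{lem:mono}
If $\Delta$ is a nonzero entire function on $\CC^R$, then $\Delta(x_1(\tau),\dots,x_R(\tau))$ does not vanish identically on any interval.
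\end{lemma}

\begin{proof}
Suppose that it vanishes near $\tau_0\in\R$. The complex zeros of $2+\cos2\pi(\theta m+\tau)$ are simple and form the set $-\theta m+\frac12\pm i\kappa+\Z$, where $\cosh2\pi\kappa=2$. These sets are disjoint for $m=1,\dots,R$, because $\theta$ is irrational. The functions $u(\theta m+\tau)$ continue analytically along every path avoiding them, and our identity persists under continuation.

Given integers $n_1,\dots,n_R$, take a loop from $\tau_0$ which, for each $m$, winds $n_m$ times around one point of the $m$-th set, and which has winding number zero around all other points of these sets. Continuation along it multiplies $u(\theta m+\tau_0)$ by $\zeta_m=e^{2\pi i\sqrt2\,n_m}$. Hence
$$\Delta\Big(\big(s+\alpha m+\delta u(\theta m+\tau_0)\zeta_m\big)_{m=1}^R\Big)=0.$$
Such points $(\zeta_1,\dots,\zeta_R)$ are dense in the torus. So $\Delta$ vanishes on a product of circles, and $\Delta\equiv0$ by Cauchy's formula, a contradiction.
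\end{proof}

\begin{lemma}\label{lem:rec}
For any $\tau_0,\tau\in\R$ there is a sequence of pairs $(n,l)\in\Z^2$ with $n,l\to+\infty$ along which $x_{n+m}(\tau_0)-l\to x_m(\tau)$ for every $m$. The same holds with $n,l\to-\infty$.
\end{lemma}

\begin{proof}
If $a\alpha+a'\theta\in\Z$ with integers $a,a'$, then $a'=0$. By Kronecker's theorem, $(n\alpha,n\theta)\to(0,\tau-\tau_0)$ modulo $\Z^2$ along a sequence $n\to+\infty$, and also along a sequence $n\to-\infty$. Let $l$ be the integer nearest to $n\alpha$.
\end{proof}

\begin{corollary}\label{cor:unique}
If $(x_m)\in\HH$ and $h\in\EE$ vanishes at $x_m$ for all $m\ge1$, then $h=0$.
\end{corollary}

\begin{proof}
For a basis $(e_k)$ of $\EE$, the function $\Delta(y)=\det(e_k(y_m))$ is entire and nonzero on $\CC^M$. By the two lemmas, $\Delta(x_{n+1}-l,\dots,x_{n+M}-l)\ne0$ for some $n>0$ and some $l$. The function $h(\cdot+l)\in\EE$ vanishes at these $M$ points, so it is zero.
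\end{proof}

\section{Main lemma}\label{sect:Lemma}

Let $b$ have period $N$. We call $\Omega_b$ {\it non-degenerate of period $N$} if any $N$ vectors $\zz^j$ with distinct $j\in\Z$ are linearly independent. Then $z_1,\dots,z_N$ are distinct. The set $\Z$ is non-degenerate of period $1$. In this section $\Omega$ is non-degenerate of period $N$, and $g\in\RR$ is arbitrary.

\begin{lemma}\label{lem:main}
Let $I_1\le I_2\le\dots$ be integers tending to infinity. Suppose that $I_{m+1}-I_m\le N$ for all $m$, with strict inequality for infinitely many $m$. Then there are $R\in\N$ and a nonzero entire function $\Delta$ on $\CC^R$ with the following property. Whenever $\Delta(y_1,\dots,y_R)\ne0$, the system
\begin{equation}\label{eq:system}
v(y_m)+\sum_{I_1<j\le I_m}c_j\,E(y_m-j/N)\,\zz^j=0,\qquad m=1,\dots,R,
\end{equation}
in the unknowns $v\in\EE^N$ and $(c_j)_{I_1<j\le I_R}$ has only the zero solution.
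\end{lemma}

\begin{proof}
{\bf Step 1}. Call $m$ {\it short} if $I_{m+1}-I_m<N$. Put $q(z)=\prod_k(z-z_k)$ and consider the linear functionals
$$\ell_m(w)=\sum_{k=1}^N\frac{w_k\,z_k^{-I_m-1}}{q'(z_k)},\qquad w\in\CC^N.$$
We have $\sum_kz_k^\nu/q'(z_k)=0$ for $0\le\nu\le N-2$. Hence
\begin{equation}\label{eq:ell}
\ell_m(\zz^j)=0\quad\text{if $m$ is short and }I_m<j\le I_{m+1}.
\end{equation}
By non-degeneracy, any $N$ functionals $\ell_m$ with distinct $I_m$ are linearly independent.

{\bf Step 2}. Let $U_1$ be the space of $\CC^N$-valued polynomials of degree less than $M=\dim\EE$. We find $R$ and numbers $s_1,\dots,s_R$ for which the model system
\begin{equation}\label{eq:model}
p(s_m)+\sum_{I_1<j\le I_m}c_j'\,\zz^j=0,\qquad m=1,\dots,R,
\end{equation}
with $p\in U_1$, has only the zero solution.

Put $s_1=0$, and suppose that $s_m$ and a subspace $U_m\subset U_1$ are defined. If $m$ is short and $\ell_m\circ p$ is non-constant for some $p\in U_m$, choose $s_{m+1}$ so that
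$$U_{m+1}:=\{p\in U_m\mid\ell_m(p(s_{m+1}))=\ell_m(p(s_m))\}$$
is a proper subspace of $U_m$. Otherwise put $s_{m+1}=s_m$ and $U_{m+1}=U_m$. The dimension can drop only finitely many times, so there is $R$ such that the first case never occurs for $m\ge R$. If $p\in U_R$, then $\ell_m\circ p$ is constant for all short $m\ge R$. These $m$ give infinitely many values of $I_m$, so $p$ is constant by Step 1.

Now take a solution of \eqref{eq:model}. Subtracting consecutive equations, we get
$$p(s_{m+1})-p(s_m)+\sum_{I_m<j\le I_{m+1}}c'_j\zz^j=0,\qquad 1\le m<R.$$
By \eqref{eq:ell} we have $p\in U_R$, so $p$ is constant. Each of the sums has at most $N$ terms, so all $c_j'$ vanish by non-degeneracy. The first equation of \eqref{eq:model} then gives $p=0$.

{\bf Step 3}. Choose $y_0\in\R$ with $E(y_0-j/N)\ne0$ for $I_1<j\le I_R$. By solving Cauchy problems at $y_0$ we find a basis $e_0,\dots,e_{M-1}$ of $\EE$ such that $e_l(y_0+x)=x^l+O(x^M)$ as $x\to0$. For $t\ne0$ substitute in \eqref{eq:system}
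$$y_m=y_0+ts_m,\qquad v=\sum_{l=0}^{M-1}t^{-l}e_l\,v_l\quad(v_l\in\CC^N),\qquad c_j=\frac{c'_j}{E(y_0-j/N)}.$$
As $t\to0$, the matrix of the resulting system in $(v_l)$ and $(c_j')$ tends to the matrix of \eqref{eq:model}, where $p(s)=\sum_lv_ls^l$. The limit has full column rank. Hence the matrix of \eqref{eq:system} has full column rank at these points $y_m$ when $t\ne0$ is small. Its entries are entire in $(y_1,\dots,y_R)$, so one of its maximal minors can be taken as $\Delta$.
\end{proof}

\begin{corollary}\label{cor:zero}
If a spline vanishes on a sequence from $\HH$, then the set of $j$ with $F_j\equiv0$ is unbounded above and below.
\end{corollary}

\begin{proof}
Let the sequence be $(x_m(\tau_0))$. Choose $\tau$ so that no $Nx_m(\tau)$ is an integer; this excludes only countably many values. The numbers $I_m=\lfloor Nx_m(\tau)\rfloor$, $m\ge1$, satisfy the hypotheses of Lemma \ref{lem:main}, by \eqref{eq:gaps} and because $I_m/m\to\alpha N<N$. Take $R$ and $\Delta$ from that lemma and consider the open set
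$$V=\{y\in\R^R\mid\Delta(y)\ne0,\ \ I_m<Ny_m<I_m+1\ \text{ for }1\le m\le R\}.$$
By Lemma \ref{lem:mono}, it contains $(x_m(\tau'))_{m=1}^R$ for some $\tau'$ near $\tau$. By Lemma \ref{lem:rec}, it therefore contains points $y=(x_{n+m}(\tau_0)-l)_{m=1}^R$ with $l$ arbitrarily large and of either sign.

For such $n$ and $l$, let $(\widetilde F_j)$ be our spline shifted by $Nl$. Then $\widetilde F_{I_m}(y_m)=0$ for $1\le m\le R$. In view of \eqref{eq:jump}, these are the equations \eqref{eq:system} with $v=\widetilde F_{I_1}$. Hence $v=0$, that is, $F_{I_1+Nl}\equiv0$.
\end{proof}

\begin{corollary}\label{cor:edge}
If $\G(g,\Lambda\times\Omega)$ is not a frame, then some spline with $c_0\ne0$ and $F_{-1}\equiv0$ vanishes on a sequence from $\HH$. The same is true with $F_0\equiv0$ in place of $F_{-1}\equiv0$.
\end{corollary}

\begin{proof}
Take the spline given by Theorem \ref{th:crit}, and choose $j<0$ with $F_j\equiv0$. Let $k>j$ be the first index with $c_k\ne0$. Then $F_{k-1}\equiv0$, and we shift the spline by $k$. For the second claim, choose $j\ge0$ with $F_j\equiv0$ and shift by the last index $k\le j$ with $c_k\ne0$.
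\end{proof}

\section{Proof of Theorem 1}\label{sect:Th1}

Here $N=1$ and $\zz^j=1$. Suppose that $g\in\RR$ and that $\G(g,\Lambda\times\Z)$ is not a frame. The first spline of Corollary \ref{cor:edge} has $F_0=c_0E$ with $c_0\ne0$. By \eqref{eq:gaps}, the sequence on which it vanishes has a point $x_m\in(0,1)$. For this point $J_m=0$, so $E(x_m)=0$.

The second spline has $F_{-1}=-c_0E$, and in the same way it yields a zero of $E$ in $(-1,0)$. Thus $g\notin\K$. \qed

\section{Proof of Theorem 2}\label{sect:Th2}

{\bf Step 1}. We exhaust $\RR$ by compact families. For $p\in\N$ let $\RR_p$ consist of the functions $P/Q$ such that:
\begin{itemize}
\item $P$ and $Q$ are polynomials, $Q$ is monic, and $\deg P<\deg Q\le p$;
\item all zeros $w$ of $Q$ satisfy $|w|\le p$ and $|\operatorname{Im}w|\ge1/p$;
\item the largest modulus of a coefficient of $P$ lies in $[1/p,p]$.
\end{itemize}
We do not require $P$ and $Q$ to be coprime. Clearly $\RR=\bigcup_p\RR_p$.

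Any sequence $g_n\in\RR_p$ has a subsequence along which $\deg Q$ is constant and the coefficients converge. They define a limit $g\in\RR_p$. The functions $E_\pm$ are the integrals of $g(z)e^{2\pi izx}$ over the boundaries of the fixed rectangles
$$|\operatorname{Re}z|\le2p,\qquad \tfrac1{2p}\le\pm\operatorname{Im}z\le2p,$$
and $g_n\to g$ uniformly on these boundaries. Hence, along the subsequence, $E_{g_n}\to E_g$ locally uniformly in $\CC$ and $\|g_n-g\|_{(\pi/p)}\to0$. In particular, $\RR_p$ is compact in the norm $\|\cdot\|_{(\pi/p)}$.

\medskip
{\bf Step 2}. There is $r=r(p)\in\N$ such that every $g\in\RR_p$ has the following two properties:
\begin{enumerate}
\item[(i)] $E_g$ has at most $r$ zeros in $[0,1]$;
\item[(ii)] if $(x_m)\in\HH$ and $0\le x_1\le1$, then $E_g(x_m)\ne0$ for some $1\le m\le r$.
\end{enumerate}
Indeed, (i) follows from Step 1 and Hurwitz's theorem, since $E_g\not\equiv0$ for $g\in\RR_p$. Suppose that (ii) fails for every $r$. Passing to a limit both in $\RR_p$ and in $\HH$, we get $g\in\RR_p$ and $(x_m)\in\HH$ with $E_g(x_m)=0$ for all $m\ge1$. This contradicts Corollary \ref{cor:unique}.

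\medskip
{\bf Step 3}. Let $\Omega$ be non-degenerate of period $N$, where
\begin{equation}\label{eq:N}
(1-\gamma)N\ge r^2+1.
\end{equation}
We show that $\G(g,\Lambda\times\Omega)$ is a frame for all $g\in\RR_p$.

Suppose that this fails for some $g$, and take the first spline of Corollary \ref{cor:edge}. Number the sequence on which it vanishes so that $x_0\le0<x_1$. Then $x_1\le\gamma$ and $J_1\ge0$. Since $F_{-1}\equiv0$, we have
\begin{equation}\label{eq:prop}
\sum_{j=0}^{J_m}c_j\,E(x_m-j/N)\,\zz^j=0,\qquad m\ge1.
\end{equation}
Put $S_1=\{0,\dots,J_1\}$ and $S_m=\{j\in\Z\mid J_{m-1}<j\le J_m\}$ for $m\ge2$. By \eqref{eq:gaps} and Definition \ref{def:spline},
\begin{equation}\label{eq:S}
0\le x_m-j/N\le\gamma\quad\text{for }j\in S_m.
\end{equation}
In particular, $\#S_m\le\gamma N+1$.

We prove by induction on $m=1,\dots,r$ that {\it every term} of the sum \eqref{eq:prop} is zero. Assume this for all indices $k$ with $1\le k<m$. If $j\in S_k$ and $c_j\ne0$, then $E(x_k-j/N)=0$. By \eqref{eq:S} and (i), each of these sets $S_k$ contains at most $r$ such $j$. So the number of nonzero terms in the $m$-th sum is at most
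$$(m-1)r+\gamma N+1\le N.$$
The corresponding vectors $\zz^j$ are linearly independent, and therefore there are no nonzero terms at all. This completes the induction.

Looking at the term with $j=0$ and recalling that $c_0\ne0$, we obtain $E(x_1)=\dots=E(x_r)=0$. This contradicts (ii).

\medskip
{\bf Step 4}. Let $X$ be the closure in $\ell^\infty(\Z)$ of the set of real periodic sequences $b$ with $\|b\|_\infty<\eta$. It is a nonempty complete metric space. Put
$$X_p=\{b\in X\mid\G(g,\Lambda\times\Omega_b)\text{ is a frame for all }g\in\RR_p\}.$$

The set $X_p$ is open. Indeed, let $a(g,b)=\inf_{\|f\|_2=1}\|T_{g,b}f\|$. The operator $T_{g,b}$ is additive in $g$, so the first estimate of Lemma \ref{lem:stab} shows that $a(\cdot,b)$ is continuous on the compact set $\RR_p$. For $b\in X_p$ its minimum is therefore positive. By the second estimate, the minimum stays positive for all $b'$ close to $b$.

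The set $X_p$ is dense. Let $b$ be periodic with $\|b\|_\infty<\eta$, and choose a multiple $N$ of its period which satisfies \eqref{eq:N}. For distinct integers $j_1,\dots,j_N$, the determinant
$$\det\big(e^{-2\pi i\omega_kj_l/N}\big)_{k,l=1}^N$$
is a nonzero trigonometric polynomial in $(\omega_1,\dots,\omega_N)$, so its zero set has measure zero. There are countably many such determinants. Hence an arbitrarily small change of $b_1,\dots,b_N$, extended with period $N$, makes $\Omega_b$ non-degenerate of period $N$. The new sequence lies in $X_p$ by Step 3.

By Baire's theorem, $\bigcap_pX_p$ is a dense $G_\delta$ subset of $X$. For each $b$ in it, the set $\Omega=\Omega_b$ has the required property. \qed

\section{Proof of Theorem 3}\label{sect:Th3}

Steps 1--3 prove (c) and (a), and Steps 4--5 prove (b). Note first that if $\G(g,\Lambda\times\Omega)$ is a frame for at least one $g$, then the number of points of $\Lambda$ in unit intervals is bounded. This follows from the upper frame bound for $f=\pi_{a,\omega}g$ with $a\in\R$ and a fixed $\omega\in\Omega$, because $|\langle f,\pi_{\lambda,\omega}g\rangle|\ge\|g\|_2^2/2$ when $|\lambda-a|$ is small.

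\medskip
{\bf Step 1}. Let $\Omega=\{\omega_1,\dots,\omega_K\}+N\Z$ and $\rho=K/N$. To a nonzero trigonometric polynomial $P(x)=\sum_{k=0}^{M-1}a_ke^{2\pi ikNx}$ we attach the window
\begin{equation}\label{eq:bad}
g(t)=\frac1{2\pi i}\sum_{k=0}^{M-1}\frac{a_k}{t-kN-i}\in\RR(M).
\end{equation}
Then $\widehat g(x)=e^{-2\pi x}P(x)$ for $x>0$ and $\widehat g(x)=0$ for $x<0$. Write $\prod_k(z-z_k)=\sum_{j=0}^Kq_jz^j$. Put $c_j=q_je^{-2\pi j/N}$ for $0\le j\le K$, and $c_j=0$ otherwise. Since $P$ has period $1/N$,
$$\Phi_c(x)=e^{-2\pi x}P(x)\sum_{0\le j\le K,\ j<Nx}q_j\zz^j,$$
and this function vanishes outside $[0,\rho]$. If $\G(g,\Lambda\times\Omega)$ is a frame, then \eqref{eq:lower} gives
\begin{equation}\label{eq:local}
\sum_{\lambda\in\Lambda\cap[\xi,\xi+\rho]}|P(\lambda-\xi)|^2\gtrsim1
\end{equation}
for almost every $\xi$. The left-hand side is upper semicontinuous, so \eqref{eq:local} holds for every $\xi$.

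The polynomial $P$ can be chosen to vanish at any $M-1$ given points. Consequently, if $\Lambda\times\Omega$ serves all of $\RR(M)$, then every closed interval of length $\rho$ contains at least $M$ points of $\Lambda$. This cannot hold for all $M$, which proves (c).

\medskip
{\bf Step 2}. Let $\Lambda=\{\lambda_m\}_{m\in\Z}$ be as in (a), listed in increasing order. By Step 1,
$$d_m:=1-(\lambda_{m+M}-\lambda_m)\ge0.$$
In particular the gaps are at most $1$, and so, uniformly in $k$ and $n$,
$$\sum_{m=k}^{k+n-1}d_m=n-M(\lambda_{k+n}-\lambda_k)+O(1).$$
Suppose that for some $n_0\in\N$ and $\kappa>0$ every $n_0$ consecutive numbers $d_m$ have sum at least $\kappa$. Then $\lambda_{k+n}-\lambda_k\le(1-\kappa/n_0)n/M+O(1)$, and $D^-(\Lambda)>M$ as required.

Otherwise there are arbitrarily long strings of $d_m$ with arbitrarily small sums. Centering them and passing to a subsequence, we obtain a non-decreasing sequence
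$$x_m=\lim_{n\to\infty}(\lambda_{m+k_n}-\xi_n)\quad\text{with}\quad x_{m+M}=x_m+1\quad(m\in\Z).$$
After adding a constant to $\xi_n$, we may assume that no $x_m$ is an integer. Let $t_1,\dots,t_M$ be the fractional parts of $x_1,\dots,x_M$. We show that this case is impossible.

\medskip
{\bf Step 3}. There is a nonzero function $h(x)=ae^{\mu x}+Q(x)$, with $\mu\ne0$ and $Q$ a polynomial of degree at most $M-2$, which vanishes at $t_1,\dots,t_M$. If two of the $t_k$ coincide, this follows by counting dimensions. If they are distinct, take for $\mu$ a nonzero root of the divided difference
$$\sum_{k=1}^M\frac{e^{\mu t_k}}{\prod_{l\ne k}(t_k-t_l)}.$$
Since $M\ge2$, this exponential sum has infinitely many roots by Hadamard's theorem. For such $\mu$ the polynomial interpolating $e^{\mu x}$ at the $t_k$ has degree at most $M-2$, as needed.

Put $\psi(x)=e^{-\sigma x}h(x)$ with $\sigma>|\mu|$. Define $g\in\RR(M)$ by $\widehat g(x)=\psi(x)-\psi(x+1)$ for $x>0$ and $\widehat g(x)=0$ for $x<0$. Let $c$ be the indicator of $\{0,\dots,T-1\}$, where $T\in\N$. For non-integer $x$ we have
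$$\Phi_c(x)=\begin{cases}0,&x<0,\\ \psi(x-\lfloor x\rfloor)-\psi(x+1),&0<x<T,\\ \psi(x-T+1)-\psi(x+1),&x>T.\end{cases}$$
The function $\psi$ vanishes at each $t_k$ and decays exponentially at $+\infty$. Hence $\sum_m|\Phi_c(x_m)|^2\le C$, with $C$ independent of $T$.

Changing $\xi_n$ by $o(1)$, we may assume that \eqref{eq:lower} holds for this $c$ at each $\xi_n$. The function $\Phi_c$ is continuous at every $x_m$, so dominated convergence gives
$$AT\le\lim_{n\to\infty}\|L_{\xi_n}c\|^2=\sum_m|\Phi_c(x_m)|^2\le C.$$
This is false for large $T$, and (a) follows.

\medskip
{\bf Step 4}. Choose $\alpha$ with $M<1/\alpha<M+\eps$ such that $\zeta=e^{-2\pi i/\alpha}$ is transcendental; this excludes only countably many values. Put $\kappa=\alpha/(12M)$ and
$$S=\{\kappa(k+\sqrt2\,l)\mid k,l=0,\dots,M-1\}\subset[0,\alpha/4),$$
$$\Lambda=\alpha\Z\cup\big(S+\{\alpha/4,\alpha/2\}+\alpha T\Z\big).$$
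For a large integer $T$, the density $1/\alpha+2M^2/(\alpha T)$ of this periodic set is less than $M+\eps$. Suppose that $\G(g,\Lambda\times\Z)$ is not a frame for some $g\in\RR(M)$. All limits of $\Lambda$ are translates of it, so by Theorem \ref{th:crit} a spline with $c_0\ne0$ vanishes on some $s+\Lambda$.

If a function from $\EE$ vanishes at $M$ consecutive terms of a two-sided arithmetic progression, then it vanishes on the whole progression. This is the Cayley--Hamilton theorem for the invertible translation operator on $\EE$. We use this fact in two ways.

First, every interval $(j,j+1)$ contains $M$ consecutive points of $s+\alpha\Z$. Hence every $F_j$ vanishes on $s+\alpha\Z$, and by \eqref{eq:jump}
\begin{equation}\label{eq:one}
E(s-j+\alpha n)=0\quad\text{for all }n\in\Z\text{ and all }j\text{ with }c_j\ne0.
\end{equation}

Second, in each period at least one of the two copies of $S$ lies inside an interval $(j,j+1)$, because $\alpha<1$. The corresponding $F_j$ vanishes on a translate of the dense set $\kappa(\Z+\sqrt2\,\Z)$, so $F_j\equiv0$. Take two such indices $j'<0\le j''$ and put $Y=\{j\mid j'<j\le j'',\ c_j\ne0\}$. Then $0\in Y$, and summing \eqref{eq:jump} gives
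\begin{equation}\label{eq:two}
\sum_{j\in Y}c_jE(x-j)\equiv0.
\end{equation}

\medskip
{\bf Step 5}. Write $E(x)=\sum_\mu P_\mu(x)e^{\mu x}$ with polynomials $P_\mu$. Let $d$ be the largest of their degrees, and let $a_\mu$ be the coefficient of $x^d$ in $P_\mu$. Fix $\mu_0$ with $a_{\mu_0}\ne0$, and put
$$\mu_k=\mu_0+2\pi ik/\alpha,\qquad W=\{k\in\Z\mid a_{\mu_k}\ne0\}.$$
Take the coefficient of the sequence $n^de^{\mu_0\alpha n}$ in \eqref{eq:one} and the coefficient of the function $x^de^{\mu_kx}$ in \eqref{eq:two}. We obtain
$$\sum_{k\in W}a_{\mu_k}e^{\mu_ks}\,\zeta^{kj}=0\quad(j\in Y),\qquad\sum_{j\in Y}c_je^{-\mu_0j}\,\zeta^{kj}=0\quad(k\in W).$$
So both the rows and the columns of the matrix $(\zeta^{kj})_{k\in W,\,j\in Y}$ are linearly dependent. Hence all its minors of order $\min(\#W,\#Y)$ vanish.

On the other hand, each such minor is a Laurent polynomial in $\zeta$ with integer coefficients. This polynomial is nonzero, because by the rearrangement inequality its highest power comes from exactly one permutation. Since $\zeta$ is transcendental, we have a contradiction, and (b) is proved. \qed

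\begin{remark}
The interval $(0,1)$ in the definition of $\K$ cannot be replaced by $(0,a)$ with $a<1$. Take $\Omega=\Z$ and $P(x)=1-e^{2\pi i(x-a)}$ in \eqref{eq:bad}, so that $E_g$ has no zeros in $(0,a)$. If $\G(g,\Lambda\times\Z)$ is a frame, then \eqref{eq:local} shows that all gaps of $\Lambda$ are at most $1$. With $\xi=\lambda-a$, it also shows that each $\lambda\in\Lambda$ has a neighbor within distance $\max(a,1-a)$. Therefore
$$D^-(\Lambda)\ge\frac2{1+\max(a,1-a)}>1.$$
\end{remark}

\end{document}
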